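# Tunneling between magnetic wells: all doublets, explicit constants and exact crossings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional magnetic Laplacian whose positive field has two non-degenerate wells. When one complex curve joins the wells, we prove a complete asymptotic expansion for the splitting of every low-lying doublet, with an explicit leading constant. This contains the theorem of Fournais, Guedes Bonthonneau, Morin and Raymond and needs fewer hypotheses. When the curve splits in two under the barrier, we prove that the splitting oscillates. In particular, for explicit positive rational fields, the ground state is exactly degenerate along a sequence $h_j\to0$.

## 1. Results

### 1.1 Previous work

Let $D=-i\partial$, and let $\lambda_1\le\lambda_2\le\dots$ be the lowest eigenvalues of
$$\mathscr L_h=(hD_1)^2+(hD_2-A)^2\ \text{ on }L^2(\mathbb R^2),\qquad A(q)=\int_0^{q_1}B(s,q_2)\,ds .$$
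Throughout we assume:

**(H1)** $B$ and $\partial_2A$ belong to $C_b^\infty$, that is, they are bounded with all derivatives. The minimum $b_0>0$ of $B$ is attained at exactly two points $C_\pm$. They are non-degenerate and have second coordinates $\pm c$, with $c>0$. Also $\liminf_{|q|\to\infty}B>b_0$. Finally, either $B(-q)=B(q)$ (central symmetry) or $B(q_1,-q_2)=B(q)$ (reflection).

For radial wells, $\lambda_2-\lambda_1$ was computed in [FMR]. For non-radial wells, the best result known to me is the main theorem of [FGMR]. Besides (H1), it assumes:

- **(F1)** $B$ is even in each variable.
- **(F2)** $B$ and $\partial_2A$ are holomorphic in $|\operatorname{Im}q_1|<r$, with bounded derivatives. There, $|B-b_0|\le\varepsilon b_0$ and $|\partial_2B|\le(1-\varepsilon)b_0/(2r)$ for some $\varepsilon<1$.
- **(F3)** In that strip, $B-b_0$ vanishes exactly on two smooth curves $q_1=\pm i\gamma(q_2)$, with $\|\gamma\|_\infty<r$ and $\gamma>0$ on $(-c,c)$. The zeros are simple except at the wells.
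- **(F4)** $\operatorname{Re}(\partial_1B/B)\ge0$ when $\operatorname{Re}q_1\ge0$.

The conclusion is
$$\lambda_2-\lambda_1=c_0h^{3/2}e^{-S/h}(1+o(1)),\qquad S=\int_{-c}^c\int_0^{\gamma(y)}B(it,y)\,dt\,dy,\tag{1.1}$$
where $c_0>0$ is expressed through the symbol of an operator-valued parametrix.

Exact degeneracy of the ground state is known in other settings. These include electric wells in a magnetic field [HS], [FSW], [B+], and Neumann problems in bounded domains [BHR]. I know of no such result for a purely magnetic double well.

### 1.2 Hypotheses

Use the coordinates $(x,y)=(A(q),q_2)$, and set $\beta(x,y)=B(q)$ and $\alpha(x,y)=\partial_2A(q)$.

**(H2)** There is an even $\rho\in C_c^\infty(\mathbb R)$, with $\rho\ge0$ and $\rho>0$ on $[-c,c]$, having the following properties. The functions $\beta,\alpha$ extend, holomorphically in $x$ and with all derivatives bounded, to a uniform neighbourhood in $\mathbb C\times\mathbb R$ of
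$$\Omega=\{(x,y):y\in\operatorname{supp}\rho,\ |\operatorname{Im}x|\le\rho(y)\}.$$
For some $\delta_0>0$, whenever $\operatorname{Im}x=\tau\rho(y)$ with $|\tau|\le1$,
$$\operatorname{Re}\beta\ge|\operatorname{Im}\alpha-\tau\rho'|+\delta_0,\qquad |(2j+1)\beta-b_0|\ge\delta_0\quad(j\ge1).$$

The first inequality is an ellipticity condition. The second keeps the higher Landau levels away from $b_0$.

For $y\in[-c,c]$, count with multiplicity the zeros of $\beta(\cdot,y)-b_0$ in $|\operatorname{Im}x|<\rho(y)$. We treat two cases.

**(I)** There are exactly two zeros for each $y$. We call them $\xi(y)$ and $\bar\xi(y)$, with $\operatorname{Im}\xi\ge0$.

**(II)** $B$ is even in each variable, and there are exactly four zeros for each $y$. They are $i\mu\pm\sqrt W$, lying in the closed upper half-plane, and their conjugates. Here $\mu,W$ are smooth, real and even. For some $y_*\in(0,c)$ we have $W>0$ for $|y|<y_*$, $W<0$ for $y_*<|y|\le c$, and $W'(y_*)\neq0$. We set
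$$\xi=i\mu+\sqrt W\ \text{ for }|y|\le y_*,\qquad \xi=i\mu-i\sqrt{-W}\ \text{ for }y_*\le|y|\le c.$$

In both cases define real numbers $\Theta,S$, and the quantities $\nu,\omega,k$, by
$$\Theta+iS=\int_{-c}^c\xi\,dy,\qquad \nu(y)=-i\,\partial_x\beta(\xi(y),y),$$
$$\omega=\frac{\sqrt{\det\operatorname{Hess}B(C_\pm)}}{b_0},\qquad k=\frac{\omega b_0^2}{\partial_1^2B(C_\pm)}.$$
Regard
$$p_1=\frac{\Delta B}{4B}-\frac{|\nabla B|^2}{2B^2}$$
as a function of $(x,y)$. For $n\ge0$ put $\zeta_n=p_1(C_\pm)+(n+\frac12)\omega$ and
$$I_n=\int_{-c}^c\Big(\frac{\zeta_n-p_1(\xi(y),y)}{\nu(y)}-\frac{(2n+1)c}{c^2-y^2}\Big)dy,$$
$$\mathcal E_n(h)=\sqrt{\frac2\pi}\;\frac{\omega}{n!}\,(8kc^2)^{n+\frac12}\,e^{\operatorname{Re}I_n}\;h^{\frac32-n}e^{-S/h}.$$

### 1.3 The new results

**Theorem 1.** Assume (H1), (H2) and (I). For every $n\ge0$ there are real numbers $c_{n,j}$ such that, in the sense of asymptotic series as $h\to0$,
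$$\lambda_{2n+2}-\lambda_{2n+1}\sim\mathcal E_n(h)\Big(1+\sum_{j\ge1}c_{n,j}h^j\Big).$$

Section 7 shows that (F1)–(F4) imply (H2) and (I). So Theorem 1 contains (1.1). It adds all excited doublets, all orders in $h$, and a closed formula for $c_0$. It also removes (F4) and one of the symmetries. Analyticity is needed only over a bounded $q_2$-interval, and the zeros are constrained only between the wells.

In case (II), let $\lambda_n^{\rm ev}$ and $\lambda_n^{\rm odd}$, $n\ge0$, be the eigenvalues on functions that are even and odd under $q\mapsto-q$.

**Theorem 2.** Assume (H1), (H2) and (II), so that $\Theta>0$. For every $n\ge0$ and small $h$, we have $\{\lambda_{2n+1},\lambda_{2n+2}\}=\{\lambda_n^{\rm ev},\lambda_n^{\rm odd}\}$ and
$$\lambda_n^{\rm odd}-\lambda_n^{\rm ev}=2\mathcal E_n(h)\Big(\cos\big(\Theta/h+\operatorname{Im}I_n\big)+o(1)\Big).$$
Moreover $\lambda_{2n+1}=\lambda_{2n+2}$ along a sequence $h_j\to0$ with $\Theta/h_j+\operatorname{Im}I_n=(j+\frac12)\pi+o(1)$.

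**Corollary 3.** Fix $\varkappa\in(0,2]\setminus\{1\}$, let $\epsilon>0$ be small, and let
$$B(q)=1+\epsilon\,\frac{q_1^4+2q_1^2+\varkappa^2\big(\frac{1-q_2^2}{1+q_2^2}\big)^2}{(q_1^2+9)^2}.$$
If $\varkappa<1$, the ground state is simple for small $h$. If $\varkappa>1$, it is doubly degenerate along a sequence $h_j\to0$ and changes parity infinitely often.

### 1.4 Method and inputs

We reduce $\mathscr L_h$ to a one-dimensional pseudodifferential operator. Weierstrass division then gives an ordinary differential equation. The three-lines theorem turns all $O(h^\infty)$ errors into errors that are small in exponentially weighted norms.

The coordinates and the use of weights in the guiding-centre variable come from [MRV], [FGMR]. Complex WKB states for pseudodifferential operators are handled as in [DR]. The second-order effective Hamiltonian was computed formally by Maraner [M]. Oscillations caused by turning points under a barrier were found by Garg [G] for spin systems, using formal WKB arguments.

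We use the standard semiclassical calculus [Z], Olver's turning-point theorem (stated in Section 5), and the asymptotics
$$\lambda_{2n+1},\ \lambda_{2n+2}=b_0h+\zeta_nh^2+o(h^2).\tag{1.2}$$
For a single well, the $(n+1)$-th eigenvalue has this expansion by [HK]. Since $\mathscr L_h\ge hB$, Agmon estimates [HM] show that the low eigenfunctions decay exponentially at infinity and are $O(h^\infty)$ away from the wells. The two wells therefore decouple modulo $O(h^\infty)$, which gives (1.2).

Throughout, $h$ is small and $N$ is an exponent that may change from line to line. Scalar products are linear in the first argument. Formal series are summed by truncating at an order that tends to infinity slowly enough. We put $m=1$ in case (I) and $m=2$ in case (II).

## 2. Preliminaries

### 2.1 The zeros

By Rouché's theorem the $2m$ zeros depend continuously on $y\in[-c,c]$, so they lie in a compact set. We may replace $\rho$ by $(1-\eta)\rho$ with $\eta$ small.

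After this change, $|\beta-b_0|$ is bounded below near $\Omega\cap\{|y|\le c\}$ for large $|\operatorname{Re}x|$. Otherwise, translates of $\beta-b_0$ would converge to a holomorphic function that is positive on $\mathbb R$ and has a zero. Hurwitz's theorem would then give zeros escaping to infinity.

Hence there are an open interval $J\supset[-c,c]$ and a monic polynomial $\mathsf q_0(\cdot,y)$ of degree $2m$, smooth in $y\in J$, such that
$$|\beta-b_0|\asymp\langle x\rangle^{-2m}|\mathsf q_0|\quad\text{near }\Omega\cap\{y\in J\}.\tag{2.1}$$

Near a well, $\beta-b_0$ is a non-vanishing factor times $(x-x_0(y))^2+v(y)$, where $v\ge0$ has a non-degenerate zero. So $\xi$ extends smoothly across $\pm c$. The quadratic Taylor polynomial of $\beta$ gives
$$\operatorname{Im}\xi'(-c)=k,\qquad \nu(\pm c)=0,\qquad \nu'(\mp c)=\pm\omega .$$
On $(-c,c)$ the function $\nu$ vanishes only at $\pm y_*$ in case (II), where $|\nu|\asymp|W|^{1/2}$. Thus $I_n$ converges.

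In the centrally symmetric case (I) we have $\xi(-y)=-\bar\xi(y)$, and $y\mapsto-y$ conjugates $\nu$ and $p_1(\xi(y),y)$. In the other cases these three functions are even.

Let $\Gamma=\operatorname{Im}\xi$ on $[-c,c]$ and $\Gamma=0$ elsewhere. This function is even. Put
$$\varphi(y)=\int_{-\infty}^y\Gamma,\qquad d=\min(\varphi,S-\varphi).$$
Then $\varphi(y)+\varphi(-y)=S$.

### 2.2 Tame operators

Let $f(y)=\int_0^y\rho$. On $\mathcal H_1=L^2(\mathbb R_y)$ let $Y=f(y)$. On $\mathcal H_2=L^2(dx\,dy)$ let $Y=f(y)-\rho(y)hD_x$, so that
$$e^{itY/h}u(x,y)=e^{itf(y)/h}u(x-t\rho(y),y).$$
For an operator $T$ between these spaces, put $T_t=e^{-itY/h}Te^{itY/h}$.

Call $T$ *tame* if $t\mapsto T_t$ extends holomorphically to a fixed strip $|\operatorname{Im}t|\le1+\eta$, with norm at most $h^{-N}$. By the group law it suffices to check this for $|\operatorname{Re}t|\le1$. Sums, products and adjoints of tame operators are tame.

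Call $T$ *negligible* if it is tame and $\|T\|=O(h^\infty)$.

Since $\Gamma\le\rho$, we can write $\varphi=\Psi\circ f$, where $\Psi$ is bounded, nondecreasing and $1$-Lipschitz, and $\Psi(0)=S/2$. On both spaces put
$$\|u\|_d=\big\|e^{\min(\Psi,S-\Psi)(Y)/h}u\big\|,\qquad \chi=\mathbf 1_{Y<0}.$$
On $\mathcal H_1$ these are $\|e^{d/h}u\|$ and $\mathbf 1_{y<0}$.

**Lemma 4.** Let $T$ be tame and let $\Phi$ be real, bounded and $1$-Lipschitz. Then
$$\|e^{\Phi(Y)/h}Te^{-\Phi(Y)/h}\|\le h^{-N},\qquad |\langle[\chi,T]u,u'\rangle|\le h^{-N}e^{-S/h}\|u\|_d\|u'\|_d.\tag{2.2}$$
If $T$ is negligible, $h^{-N}$ can be replaced by $O(h^\infty)$.

*Proof.* This is a Combes–Thomas argument. Let $\Pi_j$ be the spectral projection of $Y$ on $[jh,(j+1)h)$. The identity $\Pi_jT_t\Pi_l=e^{-itY/h}\Pi_jT\Pi_le^{itY/h}$ persists for complex $t$. Taking $t=\pm i(1+\eta)$ gives
$$\|\Pi_jT\Pi_l\|\le Ce^{-(1+\eta)|j-l|}\sup_t\|T_t\|.$$
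Schur's test gives the first bound.

For the second, write $[\chi,T]=\chi T(1-\chi)-(1-\chi)T\chi$ and apply the first bound with $\Phi=\pm\Psi$.

If $T$ is negligible, the three-lines theorem gives $\|T_t\|=O(h^\infty)$ for $|\operatorname{Im}t|\le1+\eta/2$. ∎

### 2.3 Quantization

An *$\Omega$-symbol* is a function $b\in C_b^\infty(\mathbb R^2)$ that extends near $\Omega$ as in (H2). We regard $x$ as the variable dual to $y$ and set
$$\operatorname{Op}(b)g(y)=\frac1{2\pi h}\iint e^{i(y-y')x/h}\,b\big(x,\tfrac{y+y'}2\big)\,\kappa(y-y')\,g(y')\,dy'dx.$$
Here $\kappa$ is a fixed real even cutoff, equal to $1$ near $0$, whose support is small enough for the finitely many uses below. This operator differs from the Weyl quantization $b^w$ by $O(h^\infty)$. We write $\#$ for the Weyl product of formal symbols.

Conjugation by $e^{i\phi/h}$ replaces $x$ in $b$ by $x+\frac{\phi(y)-\phi(y')}{y-y'}$. This has two consequences.

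First, taking $\phi=tf$ and using the Calderón–Vaillancourt theorem, $\operatorname{Op}(b)$ is tame.

Second, suppose that $\phi$ is smooth with $|\operatorname{Im}\phi'|<\rho$ on an interval. Then inside that interval
$$e^{-i\phi/h}\operatorname{Op}(b)(e^{i\phi/h}a)\sim b(\phi',y)a-ih\Big(b_x(\phi',y)a'+\tfrac12\big(b_x(\phi',y)\big)'a\Big)+\cdots,\tag{2.3}$$
which is a complete expansion in powers of $h$ with differential operators as coefficients.

## 3. Reduction to one dimension

Put $\pi_x=h^{1/2}D_x$ and $\pi_y=h^{-1/2}(hD_y-x)$. Then $\mathscr L_h/h$ is unitarily equivalent to
$$M=\beta^{-1/2}\big[(\beta\pi_x)^2+(\pi_y+\alpha\pi_x)^2\big]\beta^{1/2}\quad\text{on }\mathcal H_2.$$
The operator $M_t$ has the same form, with coefficients
$$\beta_t=\beta(x+t\rho,y),\qquad\alpha_t=\alpha(x+t\rho,y)-t\rho'.$$
By (H2), $\operatorname{Re}(\beta_t\pm i\alpha_t)\ge\delta_0/2$ for $|\operatorname{Im}t|\le1+\eta$, if $\eta$ is small.

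For the central symmetry, which we use in case (II), let $Uu=u(-x,-y)$ and $Ug=g(-y)$. For the reflection, let $Uu=\overline{u(x,-y)}$ and $Ug=\overline{g(-y)}$. In both cases $UM=MU$ and $UY=-YU$.

**Proposition 5.** There are a tame operator $V:\mathcal H_1\to\mathcal H_2$ and a series of real $\Omega$-symbols $p\sim\beta+hp_1+h^2p_2+\cdots$ with the following properties. With $P=\operatorname{Op}(p)$, the operators
$$R=MV-VP\qquad\text{and}\qquad V^*V-1$$
are negligible, and $V$ and $P$ commute with $U$.

*Proof.* **Step 1: the ansatz.** For $F\in\mathscr S:=C_b^\infty(\mathbb R^2_{x,y};\mathcal S(\mathbb R_s))$ put
$$V_Fg(x,y)=(2\pi)^{-1/2}h^{-3/4}\int e^{ix(y-y')/h}F\Big(x,y,\frac{y-y'}{\sqrt h}\Big)g(y')\,dy'.$$
For fixed $y$ this is a pseudodifferential operator in $x$, with frequency variable $(y-y')/h$. The Calderón–Vaillancourt theorem gives
$$\|V_Fg(\cdot,y)\|^2\le Ch^{-1/2}\int\langle (y-y')/\sqrt h\rangle^{-2}|g(y')|^2dy'.$$
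So $\|V_F\|$ is bounded by a seminorm of $F$.

Write $\epsilon=\sqrt h$. Composing $V_F$ on the left with $\pi_x$ or $\pi_y$ applies $s+\epsilon D_x$ or $D_s+\epsilon D_y$ to $F$. Composing on the right with $b^w$ applies the Weyl operator $b^w(x+\epsilon D_s,y-\epsilon s)$, acting in $s$. In particular $MV_F=V_{\mathcal MF}$, where
$$\mathcal M=H+\epsilon\mathcal M_1+\epsilon^2\mathcal M_2,\qquad H=\beta^2s^2+(D_s+\alpha s)^2.$$

**Step 2: the formal solution.** Let $\mathfrak R$ be the algebra generated by $\beta^{-1}$, $\beta$, $\alpha$ and their derivatives. Its elements are $\Omega$-symbols. We solve
$$\mathcal MF=\tilde p^{\,w}(x+\epsilon D_s,y-\epsilon s)F\tag{3.1}$$
with $F\sim\sum\epsilon^jF_j$ and $\tilde p\sim\sum\epsilon^j\tilde p_{j/2}$, starting from
$$F_0=(\beta/\pi)^{1/4}e^{-(\beta+i\alpha)s^2/2},\qquad\tilde p_0=\beta.$$
At order $\epsilon^j$ the equation is $(H-\beta)F_j=\tilde p_{j/2}F_0+K_j$. Here $K_j\in\mathfrak R[s]F_0$ is already known and has the parity of $j$ in $s$.

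Since $F_0^{-1}(H-\beta)F_0=-\partial_s^2+2\beta s\partial_s$, there is a unique solution with $F_j\in\mathfrak R[s]F_0$, $F_j|_{s=0}=0$ and $\tilde p_{j/2}\in\mathfrak R$. By parity, $\tilde p_{j/2}=0$ for odd $j$. By uniqueness, the solution respects the symmetry $U$.

Sum the series for $F$ and multiply it by $\kappa(\epsilon s)$. Then $MV_F=V_F\operatorname{Op}(\tilde p)+O(h^\infty)$.

**Step 3: tameness.** We have $(V_F)_t=V_{F^t}$, where
$$F^t=e^{it[f(y-\epsilon s)-f(y)+\epsilon s\rho(y)]/h}\,F(x+t\rho(y),y,s).$$
The total exponent in $F^t$ is $-(\beta_t+i\alpha_t)s^2/2+O(\epsilon|s|^3)$. On the support of $\kappa(\epsilon s)$ its real part is at most $-\delta_0s^2/8$. Hence $V_F$ and $V_{\mathcal MF}$ are tame. Moreover, for $|\operatorname{Re}t|\le1$,
$$F^t=F_0^t+O(\epsilon)\ \text{ in }\mathscr S,\qquad F_0^t:=(\beta_t/\pi)^{1/4}e^{-(\beta_t+i\alpha_t)s^2/2}.\tag{3.2}$$

**Step 4: normalization.** Writing out the kernel of $V_F^*V_F$ shows that its Weyl symbol is
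$$\mathsf g=e^{i\epsilon\partial_x\partial_\sigma}\int\bar F(x,y+\epsilon s,s-\tfrac\sigma2)\,F(x,y+\epsilon s,s+\tfrac\sigma2)\,ds\,\Big|_{\sigma=0}.$$
Gaussian integration and parity give $\mathsf g\sim1+h\mathsf g_1+\cdots$ with coefficients in $\mathfrak R$. Taking powers for the product $\#$, put
$$V=V_F\operatorname{Op}(\mathsf g^{-1/2}),\qquad p=\mathsf g^{1/2}\#\tilde p\#\mathsf g^{-1/2}=\tilde p+O(h^2).$$
Then $R$ and $V^*V-1$ are tame and $O(h^\infty)$. The symbol $p$ is real because $P=V^*MV+O(h^\infty)$. All these operations respect $U$.

**Step 5: $\tilde p_1=p_1$.** Write $F=\beta^{-1/2}e^{-i\alpha s^2/2}G$ and regard $G$ as a function of $(q,s)$. Then $G_0=\pi^{-1/4}B^{3/4}e^{-Bs^2/2}$. Subscripts on $B$ and $\alpha$ denote $q$-derivatives, so that $\alpha_1=B_2$.

The operator $\mathcal M$ becomes $(a^*+\epsilon b^\sharp)(a+\epsilon b)+B$, where
$$a=\partial_s+Bs,\qquad b=D_1+iD_2-\tfrac12(B_2+i\alpha_2)s^2,\qquad b^\sharp=D_1-iD_2-\tfrac12(B_2-i\alpha_2)s^2 .$$
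Expanding the symbol $\beta(x+\epsilon(\sigma-\alpha s),y-\epsilon s)$, the operator on the right of (3.1) becomes $B+\epsilon r_1+\epsilon^2(r_2+\tilde p_1)+\cdots$, where
$$r_1=\frac{B_1}BD_s-B_2s,$$
$$r_2=\Big(\frac{B_{11}}{2B^2}-\frac{B_1^2}{2B^3}\Big)D_s^2+\Big(\frac{B_{22}}2-\frac{B_1\alpha_2}{2B}\Big)s^2+C(q)(sD_s+D_ss).$$

Put $\ell=(iB_1-B_2)/(2B)$. Then $r_1G_0=\ell a^*G_0$, so the equation of order $\epsilon$ gives $aG_1+bG_0=\ell G_0$. The equation of order $\epsilon^2$ is
$$a^*(aG_2+bG_1)+b^\sharp(\ell G_0)=r_1G_1+(r_2+\tilde p_1)G_0.$$
Pair it with $G_0$ in $L^2(ds)$, and write $\langle T\rangle=\langle TG_0,G_0\rangle/\|G_0\|^2$. This gives
$$\tilde p_1=(D_1-iD_2)\ell+\ell\langle b^\sharp\rangle+\bar\ell\langle b\rangle-|\ell|^2-\langle r_2\rangle.$$
We have $\|G_0\|^2=B$, $\langle s^2\rangle=1/(2B)$, $\langle D_s^2\rangle=B/2$ and $\langle sD_s+D_ss\rangle=0$. Hence
$$\langle b\rangle=-\ell-\frac{B_2+i\alpha_2}{4B},\qquad\langle b^\sharp\rangle=\bar\ell-\frac{B_2-i\alpha_2}{4B},\qquad\langle r_2\rangle=\frac{\Delta B}{4B}-\frac{B_1^2+B_1\alpha_2}{4B^2}.$$
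Therefore
$$\tilde p_1=\frac12\Delta\log B+\frac{B_2^2-B_1\alpha_2}{4B^2}-\frac{|\nabla B|^2}{4B^2}-\langle r_2\rangle=\frac{\Delta B}{4B}-\frac{|\nabla B|^2}{2B^2}.\qquad∎$$

**Lemma 6.** Let $z'=b_0+O(h)$ be real. Then $M^{-1}$ and $(M-z'+b_0VV^*)^{-1}$ exist and are tame.

*Proof.* Let $T=M-z'+b_0VV^*$. The proof for $M$ is the same, without the last two terms. Let $\mathcal D$ be the space with squared norm $\sum_{j+l\le2}\|\pi_x^j\pi_y^lu\|^2$. The family $T_t:\mathcal D\to\mathcal H_2$ is holomorphic. We claim that
$$\|u\|_{\mathcal D}\le C\|T_tu\|\qquad(|\operatorname{Re}t|\le1,\ |\operatorname{Im}t|\le1+\eta).\tag{3.3}$$
By (3.2), up to an error $O(\sqrt h)$, we may replace $(VV^*)_t$ by $V_{F_0^t}V_{F_0^{\bar t}}^*$.

*Constant coefficients.* Freeze $(\beta_t,\alpha_t)$ at a value $(\beta,\alpha)$. The map $F\otimes g\mapsto V_Fg$ is unitary from $L^2(\mathbb R_s)\otimes\mathcal H_1$ onto $\mathcal H_2$. It turns $\pi_x,\pi_y$ into $s,D_s$. The frozen operator becomes $(H-b_0+b_0\Pi)\otimes1$, where $\Pi=\langle\cdot,F_0^{\bar t}\rangle F_0^t$ and
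$$H=\big(-\partial_s+(\beta-i\alpha)s\big)\big(\partial_s+(\beta+i\alpha)s\big)+\beta .$$
Since $\operatorname{Re}(\beta\pm i\alpha)>0$, the operator $H$ is globally elliptic. Hence $H-b_0+b_0\Pi$ is Fredholm on the domain of the harmonic oscillator.

The functions $(-\partial_s+(\beta-i\alpha)s)^jF_0^t$ span a dense subspace. They are eigenfunctions of $H-b_0+b_0\Pi$, with eigenvalue $\beta$ for $j=0$ and $(2j+1)\beta-b_0$ for $j\ge1$. By (H2) none of these vanishes, so the operator is onto. Its transpose has the same form with $-\alpha$ in place of $\alpha$, so it is also injective. The inverse is uniformly bounded, because $(\beta,\alpha)$ stays in a compact set of such values.

*Patching.* Take a partition of unity $\sum\psi_j^2=1$ on the scale $h^{1/4}$. Let $T^j$ be the operator frozen at a point of $\operatorname{supp}\psi_j$. Then
$$\sum_j\|\psi_jT_tu-T^j\psi_ju\|^2\le Ch^{1/2}\|u\|_{\mathcal D}^2.$$
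For the differential part this holds because the coefficient differences and the commutators $[\pi_x,\psi_j]$, $[\pi_y,\psi_j]$ are $O(h^{1/4})$.

For the other part, note that $V_FV_{F'}^*$ has the kernel
$$\frac{e^{ix'(y-y')/h}}{2\pi h}\int e^{i(x-x')s/\sqrt h}F(x,y,s)\,\overline{F'}\Big(x',y',s-\frac{y-y'}{\sqrt h}\Big)ds.$$
This is $O(h^{-1}\langle|(x-x',y-y')|/\sqrt h\rangle^{-\infty})$. The kernels of the differences, measured in $\ell^2_j$, obey the same bound with an extra factor $h^{1/4}$. Schur's test applies.

Summing the frozen estimates proves (3.3). Since $M$ is essentially self-adjoint on $C_c^\infty$, (3.3) at $t=0$ shows that its domain is $\mathcal D$ and that $T$ is invertible. By the method of continuity every $T_t$ is invertible. The inverse is holomorphic and bounded. ∎

## 4. A sharp decay estimate

**Lemma 7 (division).** Work over an interval on which $\rho>0$, and let $\mathsf q_0$ be any monic polynomial of degree $l$ in $x$, smooth in $y$, with zeros in $|\operatorname{Im}x|<\rho(y)$. Let $b\sim\sum h^jb_j$, where the $b_j$ are holomorphic in $x$ near $\Omega$ and $O(\langle x\rangle^\sigma)$ with all derivatives. Suppose $b_0=e_0\mathsf q_0$, with $e_0\ne0$ at the zeros of $\mathsf q_0$. Then there are unique formal series $e,\mathsf q$ with these leading terms such that
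$$b=e\#\mathsf q,\qquad\deg\mathsf q_j<l\quad(j\ge1),$$
and the $e_j$ are holomorphic in $x$ and $O(\langle x\rangle^{\sigma-l})$ with all derivatives.

*Proof.* At order $h^j$ we must solve $e_j\mathsf q_0+e_0\mathsf q_j=K_j$, with $K_j=O(\langle x\rangle^\sigma)$ already known. This forces $\mathsf q_j$ to be the Hermite interpolant of $K_j/e_0$ at the zeros of $\mathsf q_0$:
$$\mathsf q_j(x)=\frac1{2\pi i}\oint\frac{K_j(w)}{e_0(w)}\,\frac{\mathsf q_0(w)-\mathsf q_0(x)}{\mathsf q_0(w)(w-x)}\,dw.$$
The contour encloses the zeros of $\mathsf q_0$ and no zero of $e_0$. The result is smooth in $y$. By Cauchy's formula, $e_j=(K_j-e_0\mathsf q_j)/\mathsf q_0$ has the stated properties. ∎

Fix $\tau_0>2\sup\rho$ and put $\Lambda=(hD+i\tau_0)^{2m}$. Conjugation turns $(hD+i\tau_0)^{-1}$ into $(hD+t\rho+i\tau_0)^{-1}$. Hence $(hD)^j\Lambda^{-1}$ is tame for $j\le2m$.

**Proposition 8.** Let $z=b_0+O(h)$ have an expansion in powers of $h$. Then, for all $g\in\mathcal H_1$,
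$$\|g\|_d\le h^{-N}\big(\|(P-z)g\|_d+\|g\|\big).$$

*Proof.* **Step 1: a differential equation.** Apply Lemma 7 with $\mathsf q_0$ from (2.1) to get $(p-z)\#(x+i\tau_0)^{2m}=e\#\mathsf q$ over $J$. By (2.1), $e$ has a formal $\#$-inverse $e^{-1}$ with bounded coefficients. Let $Q=\mathsf q^w$, a monic differential operator in $hD$ of order $2m$.

Take $\theta,\tilde\theta\in C_c^\infty(J)$, with $\theta=1$ on $[-c,c]$ and $\tilde\theta=1$ near $\operatorname{supp}\theta$. The operator
$$\theta Q\Lambda^{-1}-\theta\operatorname{Op}(\tilde\theta e^{-1})(P-z)$$
is tame and has formal symbol zero, so it is negligible. For $v=\Lambda^{-1}g$, Lemma 4 gives
$$\|\theta Qv\|_d\le h^{-N}\|(P-z)g\|_d+O(h^\infty)\|g\|_d.\tag{4.1}$$
The vector $\mathbf v=((hD)^jv)_{0\le j<2m}$ satisfies
$$hD\mathbf v=(\mathsf A+O(h))\mathbf v+(0,\dots,0,Qv),$$
where $\mathsf A$ is the companion matrix of $\mathsf q_0$.

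**Step 2: diagonalization.** Let $K$ be a large constant, $\ell=c-|y|$, and $J_h=\{\ell\ge K\sqrt h\}$.

- In case (I), use the roots $\xi,\bar\xi$ and put $\ell_*=1$.
- In case (II), use the modified roots $i\mu\pm\sqrt{W+iKh}$ and their conjugates, and put $\ell_*=\big||y|-y_*\big|+Kh$.

The companion matrix of these roots is $\mathsf A+O(Kh)$. On $J_h$ their Vandermonde matrix $\mathsf S$ satisfies
$$\|\mathsf S\|\le C,\qquad\|\mathsf S'\|\le C\ell_*^{-1/2},\qquad\|\mathsf S^{-1}\|\le C(\ell^{-1}+\ell_*^{-1/2}).$$
Here $C$ is independent of $K$ for $h<h_0(K)$. The modified roots differ from the true ones by $O(Kh\ell_*^{-1/2})$. Therefore $Z=\mathsf S^{-1}\mathbf v=(Z_+,Z_-)$ satisfies
$$hZ'=i\begin{pmatrix}\Xi&0\\0&\bar\Xi\end{pmatrix}Z+h\mathsf RZ+\mathbf f,\qquad|\mathbf f|\le Ch^{-1/2}|Qv|.$$
The matrix $\Xi$ is diagonal and carries the true upper roots, so $\operatorname{Im}\Xi\ge\Gamma$. The error satisfies
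$$\|\mathsf R\|+1\le\varrho:=C\big(K\ell^{-1}+K\ell_*^{-1/2}+\ell_*^{-1}\big).$$

We have $\Gamma\ge\ell/C$, and $Kh/\ell\le\ell/K$ on $J_h$. The other two terms of $h\varrho$ are $O(Kh)$ near the wells and $O(\sqrt{Kh}+1/K)$ elsewhere. So we can fix $K$ such that $h\varrho\le\Gamma$ on $J_h$. Also $\int_{J_h}\varrho=O(|\log h|)$.

**Step 3: the weighted estimate.** Put
$$\tilde d(y)=\int_{|y|}^{c-K\sqrt h}(\Gamma-h\varrho)=d(y)+O(h|\log h|).$$
On $J_h$ we have
$$h\frac d{dy}\Big[e^{2\tilde d/h}\big(|Z_-|^2-|Z_+|^2\big)\Big]\ge2e^{2\tilde d/h}\big(h|Z|^2-|\mathbf f||Z|\big).$$
At the endpoints $\tilde d=0$, and $|Z|\le Ch^{-1}\|g\|$ by Sobolev's inequality. Integrating gives
$$\|e^{d/h}\mathbf v\|_{L^2(J_h)}\le h^{-N}(\|\theta Qv\|_d+\|g\|).$$
On $J_h$ we have $|g|=|\Lambda v|\le C(|\mathbf v|+|Qv|)$, and outside $J_h$ we have $d=O(h)$. Insert (4.1) and absorb the term $O(h^\infty)\|g\|_d$. ∎

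## 5. Quasimodes

Fix $n\ge0$. Put $\phi(y)=\int_{-c}^y\xi$ and
$$E(y)=\lim_{\eta\downarrow0}\ \omega^{1/2}\eta^{n+1/2}\exp\int_{-c+\eta}^y\frac{\zeta_n-p_1(\xi(y'),y')}{\nu(y')}\,dy'.$$
The symmetries listed in Section 2.1 give
$$|E(0)|^2=\omega(2c)^{2n+1}e^{\operatorname{Re}I_n},\quad\text{and in case (II)}\quad E(0)^2=\omega(2c)^{2n+1}e^{I_n}.\tag{5.1}$$

**Proposition 9.** There are $\delta>0$, a real series $z\sim b_0+h\zeta_n+\cdots$, and $g_L\in C_c^\infty(\mathbb R)$ of norm $1$ such that
$$\|e^{\varphi/h}g_L\|\le h^{-N},\qquad\|e^{\min(\varphi,\varphi(\delta))/h}(P-z)g_L\|=O(h^\infty).\tag{5.2}$$
On $[-3\delta,3\delta]$, modulo $O(h^\infty e^{-\varphi/h})$,
$$g_L=\mathcal Ne^{i\phi/h}a\ \text{ in case (I)},\qquad g_L=\mathcal N\big(c_+e^{i\phi/h}a_++c_-e^{-i\bar\phi/h}a_-\big)\ \text{ in case (II)}.$$
The amplitudes have smooth expansions in powers of $h$. The leading term of $a$ and $a_+$ is $a_0=\nu^{-1/2}E$, and that of $a_-$ is $\bar a_0$. The constants satisfy $c_\pm=1+o(1)$. Finally
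$$\mathcal N^2=\frac{(2k/h)^{n+1/2}}{n!\sqrt{2\pi}}\,(1+O(h)),\tag{5.3}$$
where the last factor has a complete expansion in powers of $h$.

*Proof.* **Step 1: the well.** Put $t=y+c$. By (2.3), the leading transport operator for the phase $\phi$ is
$$\mathcal T=\nu\partial_y+\tfrac12\nu'+p_1(\xi,y)-\zeta_n.$$
It annihilates $a_0=\nu^{-1/2}E=t^n\tilde a$, where $\tilde a$ is smooth across $-c$, does not vanish, and equals $1$ at $-c$. Hence
$$\mathcal T(\tilde ab)=(\nu\tilde a/t)(tb'-nb).$$
The equation $tb'-nb=K$ has a smooth solution exactly when $\partial_t^nK$ vanishes at $t=0$. So the range of $\mathcal T$ has codimension one and does not contain $a_0$.

We can therefore choose successively the coefficients of $z$ and of $a\sim\sum h^ja_j$ so that $(P-z)(e^{i\phi/h}a)$ vanishes formally. This works from slightly left of $-c$ up to, but not including, $c$ in case (I) and $-y_*$ in case (II).

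To compute the norm, give $t$ weight $1$ and $h$ weight $2$. The part of lowest weight of $e^{-i\phi/h}(P-z)e^{i\phi/h}$ is
$$h\omega\Big(-\frac h{2k}\partial_t^2+t\partial_t-n\Big).$$
It annihilates the part of lowest weight of the Taylor series of $a$. That part has weight at most $n$, so it is the monic Hermite polynomial $(h/4k)^{n/2}H_n(t\sqrt{k/h})$. Since $2\operatorname{Im}\phi=kt^2+O(t^3)$, Laplace's method gives (5.3) for the normalizing constant. The series $z$ is real because $P$ is self-adjoint.

In case (I), let $g_L$ be $\mathcal Ne^{i\phi/h}a$, cut off slightly left of $-c$ and between $c/2$ and $c$. Both cutoff errors are exponentially small in the second norm of (5.2), if $\delta$ is small. This proves case (I).

**Step 2: a second-order factor in case (II).** On a large compact subinterval of $(-c,c)$, apply Lemma 7 with the polynomial $(x-i\mu)^2-W$. This gives $p-z=e\#\mathsf q^+$, where
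$$Q^+:=(\mathsf q^+)^w=(hD-\mathsf m)^2-\mathsf W,\qquad\mathsf m=i\mu+O(h),\qquad\mathsf W=W+hW_1+O(h^2).$$
The involution $b\mapsto\overline{b(-\bar x,y)}$ respects $\#$. It fixes the polynomial, and it fixes $p-z$ modulo $h^2$. By the uniqueness in Lemma 7, $W_1$ is real.

With nested cutoffs $\theta,\tilde\theta$ supported in the subinterval, the operator
$$\theta\big[P-z-\operatorname{Op}(\tilde\theta e)\tilde\theta Q^+\big]\Lambda^{-1}\quad\text{is negligible.}\tag{5.4}$$
The symbol $e_0$ does not vanish at the upper roots. So, for the corresponding phases, $P-z$ and $Q^+$ have the same formal WKB solutions and the same leading transport equations.

On compact intervals avoiding $\pm y_*$, the upper roots are distinct and have imaginary parts at least $\Gamma$. Diagonalization and Gronwall's lemma show that the propagator of $Q^+$, acting on $(g,hg')$, has norm
$$O\big(e^{-(\varphi(y)-\varphi(y'))/h}\big)\quad\text{from }y'\text{ to }y\ge y'.\tag{5.5}$$

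Fix $-c<y_0<y_1<-y_*$. Let $\tilde g$ be the exact solution of $Q^+\tilde g=0$ with the same Cauchy data at $y_0$ as $\mathcal Ne^{i\phi/h}a$. By (5.5), the two functions differ by $O(h^\infty e^{-\varphi/h})$ on $[y_0,y_1]$, together with their derivatives.

**Step 3: the turning point.** Write $\tilde g=e^{i\int\mathsf m/h}\psi$, so that $-h^2\psi''=\mathsf W\psi$. Let $y_h$ be the zero near $-y_*$ of the real function $W_h=W+hW_1$. Put $\sigma(y)=\int_y^{y_h}\sqrt{-W_h}$ for $y\le y_h$, and $\sigma=0$ for $y\ge y_h$.

We use [O, Chapter 11, Theorem 3.1]. Its error bounds are uniform in parameters and allow the complex term $O(h^2)$ in $\mathsf W$. It gives solutions $\psi_1,\psi_2$ on $[y_0,y_*/2]$, modelled on the Airy functions Ai and Bi, with $|\psi_{1,2}|+|h\psi_{1,2}'|\le h^{-N}e^{\mp\sigma/h}$ and
$$\psi_{1,2}=|W|^{-1/4}e^{\mp\sigma/h}(1+o(1))\qquad(y<-y_*),$$
$$\psi_1=2W^{-1/4}\Big(\cos\Big(\frac1h\int_{y_h}^y\sqrt{W_h}-\frac\pi4\Big)+o(1)\Big)\qquad(y>-y_*).$$
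These asymptotics are locally uniform and remain valid after applying $h\partial_y$.

At $y_0$ we have $h\psi'/\psi=\sqrt{-W}+o(1)$. So the $\psi_2$ component of $\psi$ is $o(1)$ relative to the $\psi_1$ component at $y_0$, and exponentially smaller than it further right. Hence $\tilde g$ and its derivatives are $O(h^{-N}e^{-\varphi/h})$. For $y>-y_*$ we get
$$\tilde g=\mathcal N\big(e^{i\phi/h}a_{+,0}+e^{-i\bar\phi/h}a_{-,0}+o(e^{-\varphi/h})\big).$$
The functions $a_{\pm,0}$ solve the leading transport equations and satisfy
$$\lim_{y\downarrow-y_*}W^{1/4}a_{\pm,0}=e^{\mp i\pi/4}\lim_{y\uparrow-y_*}|W|^{1/4}a_0.$$

On $(-c,-y_*)$ both $\nu$ and $E$ are positive. Also $\nu=-2ie_0(\xi,y)(\xi-i\mu)$, so $\nu/|W|^{1/2}$ is multiplied by $i$ on crossing $-y_*$. Therefore $a_{+,0}=\nu^{-1/2}E$, with $\arg\nu^{1/2}\to\pi/4$ as $y\downarrow-y_*$. The two transport equations are complex conjugate, so $a_{-,0}=\overline{a_{+,0}}$.

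On $[-y_*/2,y_*/2]$, complete $a_{\pm,0}$ to formal solutions $a_\pm$. Choose $c_\pm=1+o(1)$ to match the Cauchy data of $\tilde g$ at $-y_*/2$. By (5.5), $\tilde g$ has the stated form on this interval.

Finally, glue $\mathcal Ne^{i\phi/h}a$ to $\tilde g$ on $[y_0,y_1]$. Cut off slightly left of $-c$ and in $[y_*/4,y_*/2]$. Then (5.2) follows from (2.3), (5.4) and Lemma 4. ∎

## 6. Proof of Theorems 1 and 2

**Step 1: the eigenfunctions.** Put $g_R=Ug_L$. By (5.2), $\|(P-z)g_{L,R}\|_d=O(h^\infty)$. Lemma 4 with $\Phi=\Psi$ gives $(1-\chi)Vg_L=O(h^\infty)$. By symmetry $\chi Vg_R=O(h^\infty)$. So $Vg_L$ and $Vg_R$ are orthonormal quasimodes of $M$, up to $O(h^\infty)$.

Let $z_1,z_2$ be the eigenvalues $\lambda_{2n+1}/h$ and $\lambda_{2n+2}/h$ of $M$, in some order. By (1.2), the rest of the spectrum is at distance at least $h/C$ from $z$. Hence $z_j=z+O(h^\infty)$, and the two quasimodes span the corresponding spectral subspace up to $O(h^\infty)$.

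Choose orthonormal eigenfunctions $u_j$ with $Uu_j=\pm u_j$. Then $|\langle u_j,Vg_L\rangle|=|\langle u_j,Vg_R\rangle|$. After multiplying the $u_j$ by phases, the functions $g_j=V^*u_j$ satisfy
$$g_{1,2}=2^{-1/2}(g_L\pm e^{i\vartheta}g_R)+O(h^\infty)\tag{6.1}$$
for some real $\vartheta$, and $\langle\chi u_1,u_2\rangle=\frac12+O(h^\infty)$. For the central symmetry, orthogonality forces opposite parities. We then take $u_1$ even, $u_2$ odd and $\vartheta=0$.

**Step 2: weighted approximation.** Proposition 5 gives the identities
$$(P-z_j)g_j=-R^*u_j,$$
$$(M-z_j+b_0VV^*)(u_j-Vg_j)=\big(VR^*-RV^*+b_0V(1-V^*V)V^*\big)u_j.$$
By Lemmas 4 and 6, the second identity yields $\|u_j-Vg_j\|_d=O(h^\infty)\|u_j\|_d$. All these norms are finite because the weight is bounded. So $\|u_j\|_d\le h^{-N}\|g_j\|_d$.

The first identity then gives $\|(P-z)g_j\|_d=O(h^\infty)\|g_j\|_d$. By Proposition 8, $\|g_j\|_d\le h^{-N}$. Consequently
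$$\|u_j\|_d\le h^{-N},\qquad\|u_j-Vg_j\|_d+\|(P-z)g_j\|_d=O(h^\infty).\tag{6.2}$$
Applying Proposition 8 to the remainder in (6.1) shows that (6.1) also holds in the norm $\|\cdot\|_d$.

**Step 3: the flux identity.** Write $\equiv$ for equality modulo $O(h^\infty e^{-S/h})$. Put
$$\mathcal F(g,g')=\langle[\chi,P]g,g'\rangle,\qquad T=M^{-1}-z^{-1}.$$
The operator $T$ is tame, and $\|TVg_j\|_d=O(h^\infty)$ by (6.2). By (2.2) and the Leibniz rule for $[\chi,\cdot\,]$,
$$(z_j^{-1}-z_l^{-1})\langle\chi u_j,u_l\rangle=\langle[\chi,T]u_j,u_l\rangle\equiv\langle[\chi,V^*TV]g_j,g_l\rangle.$$
We have $z^2T=-(M-z)+(M-z)M^{-1}(M-z)$. Hence, up to a negligible operator,
$$z^2V^*TV=-(P-z)+(P-z)V^*M^{-1}V(P-z).$$
Expand the commutator of $\chi$ with the last product. Every term has a factor $P-z$ acting directly on $g_j$ or on $g_l$, so it contributes $\equiv0$. Thus
$$(z_j^{-1}-z_l^{-1})\langle\chi u_j,u_l\rangle\equiv-z^{-2}\mathcal F(g_j,g_l).\tag{6.3}$$

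Since $\varphi\ge S/2$ for $y\ge0$, (5.2) gives
$$|\mathcal F(g_L,g_L)|\le2|\langle(1-\chi)(P-z)g_L,g_L\rangle|\equiv0.$$
The same holds for $g_R$. Put $w=\mathcal F(g_L,g_R)$, so that $\mathcal F(g_R,g_L)=-\bar w$.

Now insert (6.1) into (6.3). The case $j=l=1$ gives $\operatorname{Im}(e^{-i\vartheta}w)\equiv0$. The case $j=1$, $l=2$ then gives
$$z_2-z_1\equiv2e^{-i\vartheta}w.\tag{6.4}$$

**Step 4: computation of $w$.** Let $\chi_1$ be a real smooth function equal to $\chi$ outside $[-\delta,\delta]$. By (5.2) and the identity $\varphi(y)+\varphi(-y)=S$, we have $\langle[\chi-\chi_1,P-z]g_L,g_R\rangle\equiv0$. Hence
$$w\equiv\langle[\chi_1,P]g_L,g_R\rangle.$$
This involves $g_L$ and $g_R$ only on $[-3\delta,3\delta]$. By (2.3),
$$[\chi_1,P](e^{i\phi/h}a)\sim e^{i\phi/h}\big(-h\chi_1'\nu a_0+\cdots\big),\qquad-\int\chi_1'=1.$$

In case (I), the product $e^{i\phi/h}\,\overline{Ue^{i\phi/h}}$ is constant, with modulus $e^{-S/h}$. By the symmetries in Section 2.1, $\nu a_0\overline{Ua_0}$ is also constant, with modulus $|E(0)|^2$. Therefore
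$$|w|\sim h\mathcal N^2|E(0)|^2e^{-S/h}\Big(1+\sum_{j\ge1}w_jh^j\Big).$$
By (5.1) and (5.3),
$$2h^2\mathcal N^2|E(0)|^2e^{-S/h}=\mathcal E_n(h)(1+O(h)),\tag{6.5}$$
with a complete expansion in powers of $h$. Since $\lambda_{2n+2}-\lambda_{2n+1}=h|z_2-z_1|$, Theorem 1 follows from (6.4).

In case (II), $g_R(y)=g_L(-y)$ and the integral has four terms. In two of them the exponential factor has modulus $e^{-S/h}$ and a phase with derivative $\pm2\sqrt W\ne0$. Integration by parts shows that these terms are $\equiv0$.

In the other two we use $\phi(y)+\phi(-y)=\Theta+iS$ and $\nu(y)a_0(y)a_0(-y)=E(0)^2$, together with the conjugate identities. This gives
$$w=2h\mathcal N^2e^{-S/h}\Big(\operatorname{Re}\big(E(0)^2e^{i\Theta/h}\big)+o(1)\Big).$$
By Step 1, each doublet consists of one even and one odd eigenvalue. The formula of Theorem 2 now follows from (6.4) with $\vartheta=0$, together with (5.1) and (6.5).

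**Step 5: crossings.** The eigenvalues $\lambda_n^{\rm ev}$ and $\lambda_n^{\rm odd}$ are continuous in $h$ for small $h>0$. Indeed, the eigenfunctions decay exponentially, locally uniformly in $h$, and $A=O(|q|)$. So the eigenfunctions at one value of $h$ are test functions in the min–max principle at a nearby value $h'$, with error $O(|h-h'|)$.

The intermediate value theorem now gives the sequence $h_j$. ∎

## 7. Comparison with [FGMR] and examples

**Proposition 10.** Under (H1), assumptions (F1)–(F4) imply (H2) and (I), with $\xi(y)=i\int_0^{\gamma(y)}B(it,y)\,dt$.

*Proof.* Fix $y$ and write $q_1=s+it$. Since $\operatorname{Re}B\ge(1-\varepsilon)b_0$, the map $A(\cdot,y)$ is bi-Lipschitz on the strip. By (F1), $\operatorname{Re}A$ has the sign of $s$.

Assumption (F4) says that $\partial_t\arg B\ge0$ for $s\ge0$. So $\operatorname{Im}B\ge0$ for $s,t\ge0$. It follows that, for $t\ge0$, the function $B(it,y)$ is nonincreasing and $\operatorname{Im}A(s+it,y)\ge\operatorname{Im}A(it,y)$.

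Hence the image of $\{|\operatorname{Im}q_1|\le t\}$ contains the strip $|\operatorname{Im}x|\le\operatorname{Im}A(it,y)$. Since $\partial_x\beta=\partial_1B/B$, assumption (F4) also gives $\operatorname{Re}\beta\ge B(it,y)$ in that strip.

Fix $r'\in(\|\gamma\|_\infty,r)$. Let $\theta\in C_c^\infty(\mathbb R)$ be even, with $0\le\theta\le r'$ and $\theta>\gamma$ on $[-c,c]$. Put
$$\rho(y)=\int_0^{\theta(y)}B(it,y)\,dt,\qquad b(y)=B(i\theta(y),y).$$
Then (I) and the extension property in (H2) hold. On $\Omega$ we have
$$\operatorname{Re}\beta\ge b,\qquad|\operatorname{Im}\alpha|+|\rho'|\le|\theta'|b+(1-\varepsilon)b_0r'/r.$$
It therefore suffices to choose $\theta$ so that
$$b>b_0/3\qquad\text{and}\qquad(1-|\theta'|)\,b>(1-\varepsilon)b_0r'/r.$$

If $\varepsilon<2/3$, any $\theta$ with $|\theta'|<1-r'/r$ works.

If $\varepsilon\ge2/3$, let
$$\theta_0(y)=\max_{|y'|\le c}\big(\gamma(y')-|y-y'|/3\big)_+ .$$
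Where $\theta_0(y)>0$, a maximizer $y'$ satisfies $|y-y'|\le3r$ and $B(i\theta_0(y),y')\ge b_0$. By (F2), $B(i\theta_0(y),y)\ge b_0/2$. This also holds where $\theta_0=0$. Now choose $\theta$ uniformly close to $\theta_0$, with $|\theta'|\le1/3$. Both inequalities hold because $r'<r$. ∎

**Proof of Corollary 3.** Hypothesis (H1) holds with $b_0=c=1$. For $|\operatorname{Im}q_1|\le5/2$ we have
$$B=1+O(\epsilon),\qquad\partial_2A=O(\epsilon),\qquad\operatorname{Im}A=(1+O(\epsilon))\operatorname{Im}q_1.$$
So, for small $\epsilon$, (H2) holds for any admissible $\rho$ with $\rho\le2$ and $|\rho'|\le1/2$.

Let $u=(1-y^2)/(1+y^2)$ with $|y|\le1$. The zeros of $B-1$ satisfy
$$q_1^2=-1\pm\sqrt{1-\varkappa^2u^2},$$
so that $|q_1|\le\sqrt2$.

If $\varkappa<1$, the zeros are imaginary. Two have modulus below $1$ and two have modulus above $1$, uniformly in $y$. Taking $\rho=1$ on $[-1,1]$ gives (I), and Theorem 1 applies.

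If $\varkappa>1$, take $\rho=2$ on $[-1,1]$. The upper zeros are $q_1=i\mu_0\pm\sqrt{W_0}$, where
$$\mu_0^2=\tfrac12(\varkappa u+1),\qquad W_0=\tfrac12(\varkappa u-1).$$
The mean and the divided difference of $A$ at these two points are even holomorphic functions of $\sqrt{W_0}$, so they are smooth in $y$. By symmetry the mean is imaginary and the divided difference is real. The divided difference equals $1+O(\epsilon)$.

Hence (II) holds, with $W=(1+O(\epsilon))W_0$ and $y_*^2=(\varkappa-1)/(\varkappa+1)$. Theorem 2 applies. ∎

For $\varkappa<1$, the same verification works after replacing $q_1$ by $q_1-\vartheta(q_2)$, with any real odd $\vartheta\in C_b^\infty$ and $\epsilon$ small. This gives fields covered by Theorem 1 that are even in neither variable.
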